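# On priors whose HPD credible sets have exact frequentist coverage

Claude

*Autonomous unpublished manuscript*

**Abstract:** For estimating a parameter confined to a restricted space, we ask whether the prior can be chosen so that the $100(1-\alpha)\%$ Bayesian HPD credible set has frequentist coverage exactly $1-\alpha$ at every parameter value. We show that it can, at each level, in every continuous model with positive densities and a compact parameter space. With nuisance parameters, the marginal HPD set can be made to have coverage at least $1-\alpha$. Exact coverage is also obtained on unbounded spaces: for a multivariate normal mean under an arbitrary restriction, for a Poisson mean with known background, and for a lower bounded location parameter with positive, symmetric and logconcave density ($\alpha<1/8$). Such priors were known to exist for finite parameter spaces and were suspected to be very rare for continuous ones.

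## Contents

1. Introduction
2. Main results
3. Examples and final comments
4. Appendix

References

## 1. Introduction

This paper deals with set estimation of a parameter $\theta$, known to lie in a restricted space $\Theta$, from an observable $X\sim P_\theta$. With $I_\pi(X)$ denoting the $100(1-\alpha)\%$ highest posterior density (HPD) credible set for a prior density $\pi$, we ask whether $\pi$ can be chosen so that

$$C(\theta)=P_\theta(I_\pi(X)\ni\theta)=1-\alpha\quad\text{for all }\theta\in\Theta. \tag{1}$$

For a lower bounded mean, the truncated flat prior does not achieve (1). Marchand, Strawderman, Bosa and Lmoudden [13] showed, for symmetric logconcave densities, that its minimum coverage lies between $1-\frac{3\alpha}{2}$ and $1-\frac{3\alpha}{2}+\frac{\alpha^2}{1+\alpha}$. We prove that another prior removes this deficit entirely, and that the same is true far beyond location models. A prior satisfying (1) exists:

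- **(i)** for every $\alpha$, in every model with compact $\Theta$ whose densities are positive and continuous in total variation;
- **(ii)** for every $\alpha$, for a normal mean restricted to any Borel subset of $\mathbb R^d$ of positive volume;
- **(iii)** for a lower bounded location parameter with positive logconcave density, when the density is symmetric and $\alpha<1/8$, and for every $\alpha$ when its tails are lighter than exponential;
- **(iv)** for every $\alpha$, for a Poisson mean bounded below by a known positive background.

In case (i) we also treat an arbitrary continuous function of $\theta$, whose marginal HPD set is made to have coverage at least $1-\alpha$, and we show that no confidence set is uniformly smaller. The prior depends on $\alpha$, which cannot be avoided in general. Ties in the posterior density must be randomized for discrete data, but not in normal models.

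Earlier work has followed two lines. The first keeps the truncated non-informative prior and bounds its coverage. It grew out of the debate on confidence bounds in particle physics ([5], [10]). The bound $\frac{1-\alpha}{1+\alpha}$ is due to Roe and Woodroofe [16], Zhang and Woodroofe [20], and Marchand and Strawderman [11]. Refinements and extensions appear in [13], [12], [7] and [3].

The second line varies the prior. Exact agreement between credibility and coverage is classical under group invariance ([9], [17]), and asymptotic agreement is the subject of [19] and [1]. Fraser [6] stresses the disagreement outside location models. Closest to our results are those of Müller and Norets [14], who obtained (1) for *finite* $\Theta$ by a fixed point argument, together with approximate coverage for continuous $\Theta$. Duanmu, Roy and Smith [2] reached compact $\Theta$ for credible sets that depend continuously on the prior. HPD sets do not, so they replaced them by approximations. They also stated the suspicion that, for HPD sets themselves, matching priors are very rare in continuous models ([2], Section 2). Theorem 1 shows that this is not so, and Theorem 2 goes beyond compact spaces.

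From [14] we take the basic idea that coverage averaged over the prior equals credibility, which invites an equilibrium argument. The new step is to apply that argument to the *volume* of the HPD set, which is upper semicontinuous in the prior. This gives a prior, and a confidence set never larger than that prior's HPD set. The two sets must then coincide.

## 2. Main results

Throughout, $X$ has a jointly measurable density $p_\theta(x)\in(0,\infty)$ with respect to a $\sigma$-finite measure $\nu$, and $\theta\mapsto p_\theta$ is continuous in $L^1(\nu)$. By Scheffé's lemma, continuity of $p_\theta(x)$ in $\theta$ suffices. We estimate $\gamma=\tau(\theta)\in\Gamma$ in one of two settings:

- $\Theta$ is a compact metric space and $\tau$ is a continuous map onto a metric space $\Gamma$;
- $\Theta=\Gamma$ is a closed subset of $\mathbb R^d$ and $\tau(\theta)=\theta$.

Volume on $\Gamma$ is given by a nonzero Borel measure $\mu$ which is finite on compact sets.

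We seek priors of the form $\Pi=\int\lambda_\gamma\,\mu(d\gamma)$, where $\lambda_\gamma$ is a kernel of finite measures carried by $\tau^{-1}(\gamma)$. The posterior density of $\gamma$ is then $f(\gamma,x)/m(x)$, with $f$ and $m$ as listed below, and we require $0<m<\infty$ almost everywhere. When $\tau(\theta)=\theta$, this just means that $\Pi$ has a density $\pi$, and $f(\theta,x)=\pi(\theta)p_\theta(x)$.

*Checklist*

- $1-\alpha$: the credibility, $\alpha\in(0,1)$
- $f(\gamma,x)=\int p_\theta(x)\,\lambda_\gamma(d\theta)$ and $m(x)=\int f(\gamma,x)\,\mu(d\gamma)$
- $\psi(\gamma,x)\in[0,1]$: a set estimator, given as the (measurable) probability of including $\gamma$ when $X=x$
- $|\psi|(x)=\int\psi(\gamma,x)\,\mu(d\gamma)$: its volume
- $C(\theta)=C_\psi(\theta)=E_\theta\,\psi(\tau(\theta),X)$: its frequentist coverage
- $L(Q,v)=\sup\{\int\varphi\,dQ:\ 0\le\varphi\le1,\ \int\varphi\,d\mu\le v\}$: the most mass that a finite measure $Q$ on $\Gamma$ can put in volume $v$
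- $V(Q)=\inf\{v\ge0: L(Q,v)\ge(1-\alpha)Q(\Gamma)\}$: the least volume with credibility $1-\alpha$

We call $\psi$ an *HPD set* if there is a measurable cutoff $c(x)\in(0,\infty)$ such that, for almost every $x$ and all $\gamma$,

$$\psi(\gamma,x)=\begin{cases}1&\text{if } f(\gamma,x)>c(x),\\ 0&\text{if } f(\gamma,x)<c(x),\end{cases}\qquad\text{and}\qquad\int\psi f\,d\mu=(1-\alpha)\,m(x). \tag{2}$$

Changing $\psi$ on a null set of $x$ does not affect coverage. When $\tau(\theta)=\theta$, we call $\pi$ a *matching density* if it has an HPD set with $C(\theta)=1-\alpha$ for every $\theta\in\Theta$. Densities are specified at every point. Another version would alter the coverage only on a $\mu$-null set.

We begin with the properties of $L$ and $V$. Part (b) is the substitute for continuity of HPD sets.

**Lemma 1.** *Let $Q$ and $Q_n$ be nonzero finite Borel measures on $\Gamma$.*

(a) *$L(Q,v)$ is convex in $Q$, and is continuous, concave and nondecreasing in $v\ge0$. Also $L(Q,V(Q))\ge(1-\alpha)Q(\Gamma)$, with equality if $V(Q)>0$.*

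(b) *There is a countable family $\mathcal F$ of bounded continuous functions such that $\limsup V(Q_n)\le V(Q)$ whenever $\int\varphi\,dQ_n\to\int\varphi\,dQ$ for all $\varphi\in\mathcal F\cup\{1\}$.*

(c) *Let $Q=f\mu$ and $c=\inf\{t>0:\int_{f>t}f\,d\mu\le(1-\alpha)Q(\Gamma)\}$. Then $0<c<\infty$, there is an HPD set with cutoff $c$, and every HPD set has volume $V(Q)$. If $0\le\varphi\le1$, $\int\varphi\,d\mu\le V(Q)$ and $\int\varphi\,dQ\ge(1-\alpha)Q(\Gamma)$, then $\varphi$ agrees $\mu$-a.e. with an HPD set with cutoff $c$.*

*Proof.* **(a)** Convexity in $Q$ is clear. Write $Q=f\mu+Q^s$ with $Q^s$ singular, and let $f^*$ be the decreasing rearrangement of $f$. The Neyman–Pearson lemma gives $L(Q,v)=Q^s(\Gamma)+\int_0^v f^*(s)\,ds$, and the other claims follow.

**(b)** Let $\mathcal F$ be a countable family of continuous, compactly supported, $[0,1]$-valued functions which is $L^1$-dense among the integrable $[0,1]$-valued functions for every Radon measure. The function $L(Q,\cdot)$ increases strictly as long as it is below $Q(\Gamma)$. Approximating in $L^1(\mu+Q)$, we therefore get

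$$V(Q)=\inf\Big\{\int\varphi\,d\mu:\ \varphi\in\mathcal F,\ \int\varphi\,dQ>(1-\alpha)Q(\Gamma)\Big\}.$$

A function satisfying the strict inequality for $Q$ satisfies it for $Q_n$ when $n$ is large.

**(c)** Monotone convergence gives $0<c<\infty$ and $Q(f>c)\le(1-\alpha)Q(\Gamma)\le Q(f\ge c)$. A suitable constant value on $\{f=c\}$ thus yields an HPD set. If $\varphi_0$ is any HPD set, with cutoff $c_0$, and $\varphi$ has finite volume and credibility at least $1-\alpha$, then

$$c_0\int(\varphi-\varphi_0)\,d\mu=\int(\varphi_0-\varphi)(f-c_0)\,d\mu+\int(\varphi-\varphi_0)\,dQ .$$

Both terms on the right are nonnegative. Hence $\varphi_0$ has volume $V(Q)$, and both terms vanish if $\int\varphi\,d\mu\le V(Q)$. □

For $v>0$ we similarly have $L(Q,v)=\sup\{\int\varphi\,dQ:\varphi\in\mathcal F,\int\varphi\,d\mu<v\}$. Thus $L$, $V$ and $c$ are measurable in $x$ in all our uses.

We next recall three standard results.

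**Lemma 2.**

(a) (Fan [4]) *Let $\mathcal P$ be a nonempty compact convex subset of a Hausdorff topological vector space. Let the real function $J(\Pi,\Lambda)$ on $\mathcal P^2$ be upper semicontinuous in $\Pi$ and convex in $\Lambda$, with $J(\Pi,\Pi)\ge a$ for all $\Pi$. Then some $\Pi$ has $J(\Pi,\Lambda)\ge a$ for all $\Lambda$.*

(b) (Sion [18]) *Let $\Psi$ and $\mathcal P_0$ be nonempty convex subsets of topological vector spaces, with $\Psi$ compact. For a function which is affine and continuous in each variable, $\max_\Psi\inf_{\mathcal P_0}=\inf_{\mathcal P_0}\max_\Psi$.*

(c) (Measurable selection; see [8]) *Let $\Theta$ be compact and $E\subset\Theta$ be Borel. Then $\tau(E)$ is universally measurable, and there is a universally measurable $s:\tau(E)\to E$ with $\tau(s(\gamma))=\gamma$. If $E=\Theta$, then $s$ can be taken Borel.*

The following lemma supplies uniformity over compact sets and disposes of null sets of parameters.

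**Lemma 3.** *Let $D\subset\Theta$ be compact and $\theta_0\in\Theta$.*

(a) *If $P_{\theta_0}(E_n)\to0$, then $\sup_{\theta\in D}P_\theta(E_n)\to0$. Moreover, $\sup_{\theta,\theta'\in D}P_\theta(p_{\theta'}(X)\notin[1/t,t])\to0$ as $t\to\infty$.*

(b) *Let $\tau(\theta)=\theta$. If $\pi$ has an HPD set with $C(\theta)=1-\alpha$ for $\mu$-a.e. $\theta$, then a version of $\pi$ is a matching density.*

(c) *A matching density is bounded away from $0$ and $\infty$ on $D$, and satisfies for every $\theta$*

$$P_\theta\big(c(X)\le\pi(\theta)p_\theta(X)\big)\ge1-\alpha,\qquad P_\theta\big(c(X)\ge\pi(\theta)p_\theta(X)\big)\ge\alpha. \tag{3}$$

*Proof.* **(a)** The first claim holds because each $P_\theta\ll P_{\theta_0}$ and $\{p_\theta:\theta\in D\}$ is totally bounded in $L^1(\nu)$. If $\theta_n'\to\theta'$, then $p_{\theta_n'}(X)$ converges in $P_{\theta_0}$-probability to $p_{\theta'}(X)\in(0,\infty)$. The second claim thus follows from the first by compactness.

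**(b)** For $\theta$ in the exceptional null set, redefine $\pi(\theta)$ as the smallest $(1-\alpha)$ quantile of $c(X)/p_\theta(X)$ under $P_\theta$. Define $\psi(\theta,\cdot)$ by (2), with the constant value on ties that makes $C(\theta)=1-\alpha$. No integral with respect to $\mu$ is changed.

**(c)** The inequalities (3) follow from (2). By (a), there is $t$ such that $P_\theta(c(X)/p_\theta(X)\notin[1/t,t])<\min(\alpha,1-\alpha)$ on $D$. Hence $1/t\le\pi\le t$ on $D$. □

**Theorem 1.** *Let $\Theta$ be compact and $\alpha\in(0,1)$.*

(a) *There is a proper prior $\Pi$ with an HPD set for $\tau(\theta)$ such that $C(\theta)\ge1-\alpha$ for every $\theta\in\Theta$, with equality for $\Pi$-a.e. $\theta$.*

(b) *If $\tau(\theta)=\theta$, there is a matching density. It is bounded away from $0$ and $\infty$.*

*Proof.* **Step 1: the prior.** Let $\mathcal P$ be the set of all probability measures on $\Theta$. It is convex, and is compact and metrizable in the weak topology. For $\Pi\in\mathcal P$, let $Q_{\Pi,x}$ be the image of $p_\theta(x)\Pi(d\theta)$ under $\tau$. This measure is nonzero, and its total mass integrates to $1$ with respect to $\nu$. Define

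$$J(\Pi,\Lambda)=\int L\big(Q_{\Lambda,x},\,V(Q_{\Pi,x})\big)\,\nu(dx).$$

Thus $J$ measures the best $\Lambda$-average coverage attainable with the volumes of the HPD sets of $\Pi$. By Lemma 1(a), $J$ is convex in $\Lambda$ and $J(\Pi,\Pi)\ge1-\alpha$.

Let $\Pi_n\to\Pi$ weakly and $\varphi\in\mathcal F\cup\{1\}$. The continuous map $\theta\mapsto\varphi(\tau(\theta))p_\theta\in L^1(\nu)$ is, by partitions of unity, a uniform limit of finite sums $\sum_i\chi_i(\theta)p_{\theta_i}$ with continuous $\chi_i$. Hence $\int\varphi\,dQ_{\Pi_n,x}\to\int\varphi\,dQ_{\Pi,x}$ in $L^1(\nu)$. Every subsequence has a further subsequence along which these countably many convergences hold for a.e. $x$. Lemma 1(a), (b) and the reverse Fatou lemma, with dominating function $Q_{\Lambda,x}(\Gamma)$, then give $\limsup J(\Pi_n,\Lambda)\le J(\Pi,\Lambda)$.

By Lemma 2(a), we can now fix $\Pi\in\mathcal P$ with

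$$J(\Pi,\Lambda)\ge1-\alpha\quad\text{for all }\Lambda\in\mathcal P. \tag{4}$$

Put $v(x)=V(Q_{\Pi,x})$. At this stage the law of $\tau(\theta)$ under $\Pi$ need not have a density.

**Step 2: a confidence set of volume at most $v$.** Let

$$\Psi=\{\psi\in L^\infty(\mu\otimes\nu):\ 0\le\psi\le1,\ |\psi|\le v\ \text{a.e.}\},$$

which is convex and weak\* compact. Let $\mathcal P_0$ be the set of $\Lambda\in\mathcal P$ whose image under $\tau$ is absolutely continuous with respect to $\mu$, with the total variation norm. It is convex, and is nonempty by Lemma 2(c).

By disintegration, each $\Lambda\in\mathcal P_0$ has a function $f_\Lambda\in L^1(\mu\otimes\nu)$ as in the checklist, and $\int C_\psi\,d\Lambda=\iint\psi f_\Lambda\,d\mu\,d\nu$. The maximum of this over $\Psi$ is $J(\Pi,\Lambda)$, attained by taking the Neyman–Pearson solution for each $x$. By (4) and Lemma 2(b), there is a single $\psi\in\Psi$ with

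$$\int C_\psi\,d\Lambda\ge1-\alpha\quad\text{for all }\Lambda\in\mathcal P_0. \tag{5}$$

**Step 3: $\psi$ is an HPD set for $\Pi$.** Let $N$ be a $\mu$-null set carrying the singular part of the image of $\Pi$. Write $\Pi=\Pi^a+\Pi^s$, where $\Pi^s$ is the restriction of $\Pi$ to $\tau^{-1}(N)$. Let $f$ and $m$ correspond to $\Pi^a$, and put $m^s(x)=\int p_\theta(x)\,\Pi^s(d\theta)$.

Let $B=\{x:v(x)>0\}$. Since $\psi=0$ a.e. off $B$, (5) forces $\nu(B)>0$. For a.e. $x\in B$, the function $\max(\psi(\cdot,x),1_N)$ has volume at most $v(x)$. The equality case of Lemma 1(a) therefore gives

$$\int\psi f\,d\mu+m^s(x)\le(1-\alpha)\big(m(x)+m^s(x)\big). \tag{6}$$

Now $\Pi^a$ is a nonnegative multiple of an element of $\mathcal P_0$, so (5) and (6) yield

$$(1-\alpha)\int m\,d\nu\ \le\ \iint\psi f\,d\mu\,d\nu\ \le\ (1-\alpha)\int_B m\,d\nu-\alpha\int_B m^s\,d\nu .$$

Hence $\int_B m^s\,d\nu=0$, $\int_{B^c}m\,d\nu=0$, and (6) is an equality for a.e. $x\in B$. As the densities are positive, the first fact gives $\Pi^s=0$, and the second then gives $\nu(B^c)=0$.

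So $\Pi\in\mathcal P_0$, and for a.e. $x$ the set $\psi(\cdot,x)$ has credibility $1-\alpha$ and volume at most $V(Q_{\Pi,x})$. By Lemma 1(c), a change on a $\mu\otimes\nu$-null set makes $\psi$ an HPD set. This change preserves (5).

**Step 4: coverage at every point.** Let $E=\{\theta:C_\psi(\theta)<1-\alpha\}$. If $\mu(\tau(E))>0$, the selection in Lemma 2(c) would produce an element of $\mathcal P_0$ carried by $E$, contradicting (5). So $\tau(E)$ lies in a Borel null set $N'$.

By Lemma 3(a), there is $M$ with $P_\theta(Mp_{\theta'}(X)>c(X))\ge1-\alpha$ for all $\theta,\theta'$. For $\gamma\in N'$, replace $\lambda_\gamma$ by a mass $M$ at $s(\gamma)$, where $s$ is a Borel selection, and take $\psi(\gamma,x)=1\{f(\gamma,x)>c(x)\}$. This leaves $\Pi$ unchanged, preserves (2), and gives $C(\theta)\ge1-\alpha$ for all $\theta$. Integrating (2) shows that $\int C\,d\Pi=1-\alpha$, and (a) follows.

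If $\tau(\theta)=\theta$, then $\pi>0$ everywhere, because $\pi(\theta)=0$ would give $C(\theta)=0$. Hence $C=1-\alpha$ $\mu$-a.e., and (b) follows from Lemma 3(b), (c). □

**Corollary 1.**

(a) *Let $\psi$ be the HPD set of Theorem 1, and let $\psi'$ be any set estimator with coverage at least $1-\alpha$ on $\Theta$. Then $\int c\,|\psi|\,d\nu\le\int c\,|\psi'|\,d\nu$, and the left side is finite. In particular, $|\psi'|\le|\psi|$ a.e. implies $|\psi'|=|\psi|$ a.e.*

(b) *Suppose that $\mu$ and $\nu$ are nonatomic, and that $\nu\{x:f(\gamma,x)=f(\gamma',x)\}=0$ whenever $\gamma\ne\gamma'$. Then the HPD set of Theorem 1, or of any matching density, can be taken nonrandomized. It agrees with $\{\gamma:f(\gamma,x)>c(x)\}$ outside a fixed countable set of values of $\gamma$.*

*Proof.* **(a)** The argument is that of Pratt [15]; see also [14]. By (2), $\psi c\le\psi f$ and $\psi c+\psi'f\le\psi'c+\psi f$. Integrate, and use $\iint\psi f=1-\alpha\le\iint\psi'f$.

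**(b)** The sets $T_\gamma=\{x:f(\gamma,x)=c(x)\}$ have null pairwise intersections, so only countably many have positive measure. Put $\psi(\gamma,\cdot)=0$ on $T_\gamma$ when $T_\gamma$ is null. Otherwise put $\psi(\gamma,\cdot)=1$ on $T_\gamma$ or, for a matching density, use the indicator of a subset of $T_\gamma$ giving coverage $1-\alpha$. These changes occur on a $\mu\otimes\nu$-null set, so (2) is preserved. □

*Remark* 1. The condition on $f$ in part (b) holds for the location parameter of a strictly logconcave density. It also holds in exponential families whose natural statistic has a Lebesgue density and whose natural parameter is a continuous one-to-one function of $\theta$. There, up to a common factor, $f(\gamma,\cdot)$ and $f(\gamma',\cdot)$ are Laplace transforms of different compactly supported measures, and hence are different analytic functions. In all cases, including discrete data, the nonrandomized set $\{\gamma:f(\gamma,x)\ge c(x)\}$ has both credibility and coverage at least $1-\alpha$.

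We turn to unbounded spaces. For the rest of this section, $\Theta\subset\mathbb R^d$ is closed, $\tau(\theta)=\theta$, $\nu$ is Lebesgue measure on $\mathbb R^d$ or counting measure on $\{0,1,\dots\}$, and $p_\theta(x)$ is jointly continuous.

Let $\Theta_n=\{\theta\in\Theta:|\theta|\le n\}$. For large $n$, Theorem 1 gives a matching density $\pi_n$ on $\Theta_n$, with associated $\Pi_n,f_n,m_n,c_n,\psi_n$. We set $\pi_n$ and $\psi_n$ equal to $0$ off $\Theta_n$, and use Lemma 1(c) to arrange that (2) holds for every $x$. The pair $(\pi_n,c_n)$ may be multiplied by any positive constant.

**Lemma 4.** *Suppose that, for every $x$, the sequence of posteriors $\Pi_n(\cdot\,|x)$ is tight. Then there is a matching density on $\Theta$. Its posterior is proper for every $x$ and is the weak limit of a subsequence of $\Pi_n(\cdot\,|x)$.*

*Proof.* Choose $k_0$ with $\Pi_n(\Theta_{k_0}|x=0)\ge1/2$ for all $n$, and normalize so that $\Pi_n(\Theta_{k_0})=1$. Then $m_n(0)$ is bounded, so $\sup_n\Pi_n(\Theta_k)<\infty$ for each $k$. With tightness, it follows that for every $x$

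$$0<\inf_n m_n(x)\le\sup_n m_n(x)<\infty,\qquad\lim_{k\to\infty}\sup_n\int_{\Theta\setminus\Theta_k}f_n\,d\mu=0. \tag{7}$$

**Step 1: $c_n(X)$ is bounded in $P_{\theta_0}$-probability.** Otherwise, along a subsequence, $P_{\theta_0}(c_n>t_n^4)\ge2\epsilon>0$ with $t_n\to\infty$. By (2) and (7), the sets

$$E_k=\Big\{x:\ |x|\le k,\ \inf_n\int_{\Theta_k}\psi_nf_n\,d\mu\ge1/k\Big\}$$

increase to the sample space. Fix $k$ with $P_{\theta_0}(E_k)>1-\epsilon$ and let $B_n=E_k\cap\{c_n>t_n^4\}$. Then $\nu(B_n)$ is bounded away from $0$.

Let $D=\Theta_k\cap\operatorname{supp}\mu$ and $S_n=\{\theta\in D:\pi_n(\theta)>t_n^3\}$. Since $p$ is bounded on $D\times E_k$, for large $n$ we have $\psi_n=0$ on $(D\setminus S_n)\times B_n$. Therefore

$$\int_{S_n}E_\theta\big[\psi_n(\theta,X)1_{B_n}(X)\big]\,\Pi_n(d\theta)\ge\nu(B_n)/k. \tag{8}$$

We show that the left side tends to $0$. By Markov's inequality, $\mu\{\theta\in\Theta_{k+1}:\pi_n(\theta)>t_n\}\to0$. Balls of a fixed radius centered in $D$ have $\mu$-measure bounded below. So, uniformly in $\theta\in D$, there is $\theta'\in\Theta_{k+1}$ within distance $o(1)$ of $\theta$ with $\pi_n(\theta')\le t_n$. Applying (3) at $\theta'$, then Lemma 3(a) and uniform continuity in $L^1(\nu)$, we get

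$$P_\theta\big(c_n(X)\le t_n^2,\ p_\theta(X)\ge1/t_n\big)\ge1-\alpha-o(1)$$

uniformly in $\theta\in D$. This event is disjoint from $B_n$, and $\psi_n(\theta,\cdot)=1$ on it when $\theta\in S_n$. As the coverage is exactly $1-\alpha$, the integrand in (8) is $o(1)$ uniformly on $S_n$. This contradicts (8).

**Step 2: weak limits.** By Step 1, Lemma 3(a) and the second inequality in (3), the $\pi_n$ are uniformly bounded on each $\Theta_k$. Pass to a subsequence along which $\pi_n\to\pi$, $\psi_n\to\psi$ and $\psi_n\pi_n\to w$ in the weak\* sense over every $\Theta_k$. Put $f=\pi p$ and $W=wp$. By (7), $f_n(\cdot,x)\mu\to f(\cdot,x)\mu$ weakly and $m_n(x)\to m(x)\in(0,\infty)$ for every $x$.

The coverage identities pass to the limit. For $\mu$-a.e. $\theta$,

$$\int\psi\,p_\theta\,d\nu=1-\alpha,\qquad\int W\,d\nu=(1-\alpha)\pi(\theta)=\int\psi f\,d\nu. \tag{9}$$

A weak\* limit of locally uniformly bounded functions of $x$ lies a.e. between their pointwise lower and upper limits. Apply this to $\int_{\Theta_k}\psi_n\,d\mu$ and $\int_{\Theta_k}\psi_nf_n\,d\mu$, and let $k\to\infty$. Using Lemma 1(b), (c) and (7), we obtain for a.e. $x$

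$$|\psi|(x)\le V(f(\cdot,x)\mu),\qquad\int W\,d\mu\ge(1-\alpha)m(x). \tag{10}$$

**Step 3: $W=\psi f$.** Suppress $x$ in the notation. By (2),

$$\big(\psi_n(\theta)-\psi_n(\theta')\big)\big(f_n(\theta)-f_n(\theta')\big)\ge0.$$

The products $\psi_n(\theta,x)\pi_n(\theta')$ converge weak\* to $\psi(\theta,x)\pi(\theta')$, because the factors depend on separate variables. Hence, for a.e. $(\theta,\theta',x)$,

$$W(\theta)+W(\theta')\ge\psi(\theta)f(\theta')+\psi(\theta')f(\theta).$$

For fixed $x$, this is a closed condition on a pair of values of the map $\theta\mapsto(W,\psi,f)$. It therefore holds for all pairs of points in the essential range of that map. Taking the two points equal gives $W\ge\psi f$ a.e., and (9) forces equality.

Now (10) and Lemma 1(c) show that $\psi$ is a.e. equal to an HPD set for $\pi$. The result follows from (9) and Lemma 3(b). □

The required tightness is established, model by model, in the Appendix.

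**Theorem 2.** *With volume given by Lebesgue measure, there is a matching density, with a proper posterior for every $x$, in each of the following cases.*

(a) *$X\sim N_d(\theta,\Sigma)$ with $\Sigma$ known and nonsingular, $\Theta\subset\mathbb R^d$ is any Borel set of positive measure, and $\alpha\in(0,1)$. No randomization is needed.*

(b) *$X\sim g(x-\theta)$, $\theta\ge0$, with $g$ positive and logconcave on $\mathbb R$, and either $g$ is symmetric about $0$ and $\alpha<1/8$, or $\log g(t)/|t|\to-\infty$ as $|t|\to\infty$ and $\alpha\in(0,1)$. The length of the HPD set is bounded in $x$.*

(c) *$X\sim\text{Poisson}(\theta)$, $\theta\ge b$, with $b>0$ known and $\alpha\in(0,1)$.*

*Proof.* For (a), a linear change of variables reduces the problem to $\Sigma=I$. We work on the closure of $\Theta$, with $\mu$ equal to Lebesgue measure restricted to the original set, and apply Lemmas 4 and 5 and Corollary 1(b). Part (b) follows from Lemmas 4, 6 and 7, and part (c) from Lemmas 4 and 8.

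For the bound on length, note that inequality (12) of Lemma 6 passes to the limiting posterior. With $K=0$ and $T=2\bar R/\alpha$, it exhibits a subinterval of $[0,\infty)$ with credibility at least $1-\alpha$ and length at most $2T+|z_+-z_-|$. The HPD set is no longer than this interval. □

## 3. Examples and final comments

**Example 1.** (Normal model) Let $X\sim N(\theta,1)$, $\theta\ge0$. For $1-\alpha=0.90$, the flat prior has minimum coverage about $0.859$ [13]. Theorem 2 gives a prior whose nonrandomized HPD set has coverage $0.90$ at every $\theta\ge0$.

For small $\alpha$, this costs nothing in length to first order. Let $z_\alpha$ be the upper $\alpha$ normal quantile. In Lemma 6 we have $z_\pm=\pm z_\alpha$ and $\rho(K)=2e^{-K^2}$. The choice $K_0^2=\log(4/\alpha)$ gives $\bar R=8K_0/\alpha$. With $T=1$ and $K^2=\log(16K_0/\alpha^2)$, inequality (12) bounds the length by $\max(4K+2-2z_\alpha,\,K+1)$. Since $K\sim z_\alpha\sim z_{\alpha/2}$,

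$$\sup_x|\psi|(x)\le(1+o(1))\,2z_{\alpha/2}\qquad(\alpha\to0),$$

and $2z_{\alpha/2}$ is the length of the classical interval.

In higher dimensions, Theorem 2(a) covers orthants, order restrictions and nonconvex constraints alike.

**Example 2.** (Laplace and logistic models) Theorem 2(b) applies at the 90%, 95% and 99% levels. For the Laplace model at 95%, the flat prior has minimum coverage about $0.927$ [13], whereas the matching density has coverage identically $0.95$, possibly with randomized ties.

**Example 3.** (Nuisance parameters) Theorem 1(a) applies to the difference of two normal means with unknown variances, when the means and variances range over compact intervals, the latter in $(0,\infty)$. It also applies in infinite dimensions. In the Gaussian white noise model, $\Theta$ may be any compact subset of $L^2$, and $\tau$ any continuous real functional whose range has positive length. In each case, some prior makes the marginal HPD set a finite sample confidence set which cannot be uniformly shortened.

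**Example 4.** (Bernoulli model) Let $X\sim\text{Bernoulli}(\theta)$ with $\theta\in[\epsilon,1-\epsilon]$ and $0<\epsilon<\alpha<1/2$. A matching density, with $c\equiv1$, is

$$\pi(\theta)=\begin{cases}1/\min(\theta,1-\theta)&\text{if }\alpha<\theta<1-\alpha,\\ 1/\max(\theta,1-\theta)&\text{otherwise.}\end{cases}$$

Take $(\psi(\theta,0),\psi(\theta,1))$ equal to $(\frac{1-\alpha}{1-\theta},0)$ for $\theta\le\alpha$, to $(1,1-\frac\alpha\theta)$ for $\alpha<\theta<\frac12$, and to $(1-\alpha,1-\alpha)$ at $\theta=\frac12$, and extend by symmetry. The coverage is $1-\alpha$. The two credibilities are equal and average to $1-\alpha$, so (2) holds.

By (3), any matching density here equals $c(0)/(1-\theta)$ for $\theta<\alpha$, equals $c(1)/\theta$ for $\theta>1-\alpha$, and equals the larger of the two in between. It thus jumps at $\alpha$ or at $1-\alpha$, and nowhere else. So no prior serves two such levels.

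**Example 5.** (Compactness cannot simply be dropped) Let $X\sim N(\arctan\theta,1)$, $\theta\ge0$. The function $\bar p=\sup_\theta p_\theta$ is integrable, and every HPD set has finite length. By dominated convergence,

$$\frac1T\int_0^TC(\theta)\,d\theta\le\int\bar p(x)\min\{1,|\psi|(x)/T\}\,dx\to0\qquad(T\to\infty).$$

Hence there is no matching density.

These results show that the undercoverage found in [13] comes from the flat prior and is not inherent in HPD sets under a constraint. They are existence results: in general we have no formula for the prior, no uniqueness statement, and no proof that the HPD sets are intervals. On the half-line, our arguments leave open exponential tails with $\alpha\ge1/8$, Student tails, and the normal model with unrestricted unknown variance.

## 4. Appendix

We use the notation introduced before Lemma 4. By (2), the set $\{\theta:f_n(\theta,x)\le c_n(x)\}$ has posterior probability at least $\alpha$. Intersecting it with a set $S$ shows that

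$$\Pi_n(S|x)\ge1-\alpha/2\quad\Longrightarrow\quad R_n(x):=\frac{m_n(x)}{c_n(x)}\le\frac{2\mu(S)}{\alpha}. \tag{11}$$

**Lemma 5.** *If $X\sim N_d(\theta,I)$ and $\mu$ is at most Lebesgue measure, then the posteriors $\Pi_n(\cdot\,|x)$ are tight for every $x$.*

*Proof.* Fix $k_0$ with $\mu(\Theta_{k_0})>0$ and normalize so that $\Pi_n(\Theta_{k_0})=1$. The functions $F_n(x)=\log m_n(x)+|x|^2/2$ are smooth, convex, and uniformly bounded below on bounded sets. Also, $\partial_i^2F_n$ is the posterior variance of $\theta_i$. Chebyshev's inequality and (11), with $S$ a box centered at the posterior mean, give

$$c_n\ge a_1\,m_n\,\big(\max_i\partial_i^2F_n\big)^{-d/2}$$

for a constant $a_1>0$.

*First, if $m_n\to\infty$ pointwise on a set $H$ along a subsequence, then $c_n\to\infty$ in measure on bounded subsets of $H$.* Fix a cube and a number $M$, and add a constant to the $F_n$ so that they are nonnegative on the cube. At points of the cube where $c_n\le M$ and $j-1<F_n\le j$, some $\partial_i^2F_n$ is at least $\ell_j=a_2e^{2j/d}$, with $a_2>0$ free of $n$ and $j$.

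On a segment of the cube parallel to the $i$th axis, $\{F_n\le j\}$ is an interval. At distance at least $\delta$ from its ends, convexity gives $|\partial_iF_n|\le j/\delta$. So the part of this interval where $\partial_i^2F_n\ge\ell_j$ has length at most $2\delta+2j/(\delta\ell_j)$, which is $4\sqrt{j/\ell_j}$ for the best $\delta$.

By Fubini's theorem, the part of the cube where $c_n\le M$ and $F_n>t$ has measure at most a constant times $\sum_{j>t}\sqrt j\,e^{-j/d}$. This tends to $0$ as $t\to\infty$, uniformly in $n$, which proves the first claim.

*Second, for such an $H$, if $U\subset\Theta$ is compact, $\mu(U)>0$ and $\Pi_n(U)$ is bounded, then $P_\theta(H)\le\alpha$ for some $\theta\in U$.* Indeed, there are $M$ and $\theta_n\in U$ with $\pi_n(\theta_n)\le M$, and we may suppose that $\theta_n\to\theta$. Since $p\le1$, (3) gives $P_\theta(c_n\le M)\ge1-\alpha-o(1)$. By the first claim, $P_\theta(H\cap\{c_n\le M\})\to0$.

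If $\Pi_n(\Theta_k)$ were unbounded for some $k$, we could take $H=\mathbb R^d$ and $U=\Theta_{k_0}$, a contradiction. So $\Pi_n(U)$ is bounded for every compact $U$.

Suppose now that tightness fails at $x$. Along a subsequence there are $r_n\to\infty$ such that the measures $1_{\{|\theta|>r_n\}}p_\theta(x)\Pi_n(d\theta)$ have masses bounded away from $0$. Normalize them and map them to the unit sphere by $\theta\mapsto\theta/|\theta|$. A further subsequence converges weakly. Let $u$ be a point in the support of the limit, and let $H=\{y:u'(y-x)>0\}$.

For $y\in H$, there are $\delta>0$ and an open neighbourhood $O$ of $u$ with $e'(y-x)>\delta$ for all $e\in O$. The mass of directions in $O$ stays bounded away from $0$. Hence, for large $n$ and some $a_3>0$,

$$m_n(y)=e^{(|x|^2-|y|^2)/2}\int e^{\theta'(y-x)}p_\theta(x)\,\Pi_n(d\theta)\ge a_3e^{\delta r_n}\to\infty .$$

On the other hand, $u'\theta$ is unbounded above on the support of $\mu$. So we can center a closed unit ball at a point of that support such that $P_\theta(H)>\alpha$ throughout the ball. Its intersection $U$ with $\Theta$ contradicts the second claim. □

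For a positive logconcave density $g$ with cdf $G$, put $z_+=G^{-1}(1-\alpha)$ and $z_-=G^{-1}(\alpha)$. For $K\ge0$, define

$$\rho_\pm(K)=\frac{g(z_\pm)\,g(z_\pm\mp2K)}{g(z_\pm\mp K)^2},\qquad\rho=\rho_++\rho_- .$$

**Lemma 6.** *Let $X\sim g(x-\theta)$, $\theta\ge0$, and suppose that $\rho(K_0)<\alpha$ for some $K_0$. Put*

$$\bar R=\frac{4K_0+(z_--z_+)^+}{\alpha-\rho(K_0)}.$$

*Then, for $K\ge0$, $T>0$ and $n\ge x-z_-$,*

$$\Pi_n\big(x-z_--2K-T\le\theta\le(x-z_++K)^++K+T\ \big|\ x\big)\ \ge\ 1-\frac{\bar R\,\rho(K)}{T}. \tag{12}$$

*In particular, the posteriors are tight for every $x$.*

*Proof.* Drop the index $n$ and let $q(\cdot\,|x)$ be the posterior density. By (11), $R^*=\sup_xR(x)$ is finite.

Fix $\theta\in[0,n]$. By (3), for each $\epsilon>0$ there is $y\ge\theta+z_+-\epsilon$ with

$$\pi(\theta)g(y-\theta)\ge c(y)\ge m(y)/R^*.$$

For $\theta'\ge\theta$, the ratio $g(y-\theta')/g(y-\theta)$ is continuous and nondecreasing in $y$. Letting $\epsilon\to0$, we get

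$$R^*\pi(\theta)\ge\int_{\theta+K}^\infty\frac{g(z_++\theta-\theta')}{g(z_+)}\,\pi(\theta')\,d\theta' .$$

Multiply by $g(x-\theta)/m(x)$, and write $r=\theta+z_+-x$ and $s=\theta'-\theta$. This gives

$$R^*q(\theta|x)\ge\int_{\theta+K}^\infty\frac{g(z_+-r)\,g(z_+-s)}{g(z_+)\,g(z_+-r-s)}\;q(\theta'|x)\,d\theta' .$$

By logconcavity, the fraction is nondecreasing in $r\ge0$ and in $s\ge0$. So it is at least $1/\rho_+(K)$ when $r,s\ge K$. Together with the reflected argument, this proves for $\theta\in[0,n]$ that

$$\begin{aligned}\Pi([\theta+K,\infty)\,|\,x)&\le R^*\rho_+(K)\,q(\theta|x)&&\text{if }\theta\ge x-z_++K,\\ \Pi((-\infty,\theta-K]\,|\,x)&\le R^*\rho_-(K)\,q(\theta|x)&&\text{if }\theta\le x-z_--K.\end{aligned} \tag{13}$$

We use (13) with $K=K_0$ to bound $R^*$. The set $Z=\{\theta\in[0,n]:q(\theta|x)\le1/R(x)\}$ has posterior probability at least $\alpha$. Let $Z_+=Z\cap[x-z_++K_0,\infty)$ and, if it is nonempty, let $\theta_1$ be its infimum.

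By (13), the posterior mass beyond $\theta_1+K_0$ is at most $R^*\rho_+(K_0)/R(x)$. The mass of $Z_+\cap[\theta_1,\theta_1+K_0]$ is at most $K_0/R(x)$. Corresponding bounds hold for $Z\cap(-\infty,x-z_--K_0]$. The rest of $Z$ has length at most $2K_0+(z_--z_+)^+$. Adding these contributions,

$$\alpha R(x)\le\rho(K_0)R^*+4K_0+(z_--z_+)^+ .$$

Taking the supremum over $x$ gives $R^*\le\bar R$.

Finally, let $a=(x-z_++K)^+$ and $a'=x-z_--K$. Integrate the first line of (13) over $[a,a+T]$ and the second over $[a'-T,a']$. This bounds the two tails excluded in (12) by $\bar R\rho_+(K)/T$ and $\bar R\rho_-(K)/T$. If one of these intervals is not contained in $[0,n]$, the corresponding tail has probability $0$. □

**Lemma 7.** *Under either condition of Theorem 2(b), $\rho(K)<\alpha$ for large $K$.*

*Proof.* With the convex function $h=-\log g$,

$$-\log\rho_+(K)=\int_{z_+-K}^{z_+}\big(h'(t)-h'(t-K)\big)\,dt,$$

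and the integrand is nonnegative. If $h(t)/|t|\to\infty$, then $h'(t-K)\to-\infty$ as $K\to\infty$. So $\rho_+(K)\to0$, and likewise $\rho_-(K)\to0$.

There remains the case where $g$ is symmetric, $\alpha<1/8$ and $\kappa=\sup h'<\infty$. Here $\rho_-=\rho_+$ and $z_+>0$, and

$$\liminf_{K\to\infty}\big(-\log\rho_+(K)\big)\ge\int_{-z_+}^{z_+}(h'(t)+\kappa)\,dt=2\kappa z_+ .$$

Also $\alpha=\int_0^\infty g(t+z_+)\,dt\ge e^{-\kappa z_+}/2$. Hence $\limsup\rho(K)\le8\alpha^2<\alpha$. □

**Lemma 8.** *If $X\sim\text{Poisson}(\theta)$, $\theta\ge b>0$, then the posteriors $\Pi_n(\cdot\,|x)$ are tight for every $x$.*

*Proof.* Drop the index $n$, let $q(\cdot\,|x)$ be the posterior density, and now put $R^*=\sup_xR(x)/(x+1)$, which is finite by (11). Choose $A\ge\max(4,b)$ such that $P_\theta(\theta/2\le X\le2\theta)>\alpha$ for all $\theta\ge A$. Fix $x$, let $a=A(x+1)$, and suppose first that $2a\le n$.

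For $\theta\in[a,2a]$, (3) provides an integer $y\in[\theta/2,2\theta]$ with $\pi(\theta)p_\theta(y)\ge c(y)$. Since $y\ge x+2$ and $y+1\le5a$, we have for $t\ge1$

$$5aR^*\,q(\theta|x)\ge\frac{m(y)\,p_\theta(x)}{m(x)\,p_\theta(y)}=\int(\theta'/\theta)^{y-x}q(\theta'|x)\,d\theta'\ge t^2\,\Pi([2at,\infty)\,|\,x).$$

Integrating over $\theta\in[a,2a]$ gives

$$\Pi([2at,\infty)\,|\,x)\le5R^*/t^2. \tag{14}$$

This also holds, trivially, when $2a>n$.

Take $t=\max(1,\sqrt{10R^*/\alpha})$ in (14) and apply (11) with $S=[b,2at]$. Taking the supremum over $x$, we obtain

$$R^*\le\frac{4A}{\alpha}\max\Big(1,\sqrt{10R^*/\alpha}\Big).$$

Thus $R^*$ is bounded independently of $n$, and (14) gives tightness. □
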